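\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\Cscr{\mathscr C}
\newcommand\Pc{\mathcal P}
\newcommand\Lc{\mathcal L}
\newcommand\Xc{\mathcal X}
\newcommand\Yc{\mathcal Y}
\newcommand\di{\partial}
\newcommand\db{\partial_{\bar z}}
\newcommand\be{\mathbf e}
\newcommand\nullq{\mathbf A}
\newcommand\zz{\langle\zeta\rangle}
\newcommand\Hess{\operatorname{Hess}}
\newcommand\tr{\operatorname{tr}}

\begin{document}

\title[Flexibility in asymptotically Euclidean manifolds]{Flexibility for minimal surfaces in asymptotically Euclidean manifolds}
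\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C42. Secondary 53A10, 32Q56}
\keywords{minimal surface, flexible domain, Runge approximation, asymptotically flat manifold, Riemann--Hilbert problem}

\begin{abstract}
We prove the Runge approximation theorem, with jet interpolation, for conformal minimal immersions of an arbitrary open conformal surface into the exterior region of any asymptotically locally Euclidean manifold of dimension $n\ge3$. In particular, such a manifold is flexible if it contains no closed minimal hypersurfaces, and this hypothesis cannot be omitted. It follows that every open conformal surface admits a proper conformal minimal immersion into every asymptotically locally Euclidean manifold, and an embedding if $n\ge5$. The proof uses no representation formula and no symmetry or analyticity of the metric.
\end{abstract}

\maketitle

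\section{Introduction}\label{sec:intro}

A basic question about a Riemannian manifold is which conformal structures are carried by its minimal surfaces, and how freely these surfaces can be prescribed. In $\R^n$ for $n\ge3$ there is as much freedom as for holomorphic functions. Every open conformal surface admits a proper conformal minimal immersion into $\R^n$, and such immersions satisfy the Runge approximation theorem. This was shown by Alarc\'on and L\'opez \cite{AL} and by Alarc\'on, Forstneri\v c, and L\'opez \cite{AFL16,AFL20}; see the monograph \cite{AFL}. Drinovec Drnov\v sek and Forstneri\v c \cite{DF} named this property \emph{flexibility}, proposed it as the counterpart of the Oka property in complex analysis, and established it for several classes of domains in $\R^n$.

These results rest on the Enneper--Weierstrass formula, which reduces them to Oka theory, and the formula is lost under an arbitrarily small change of the metric. In this paper we show that flexibility itself survives. It holds for every metric which is asymptotically Euclidean and has no closed minimal hypersurfaces.

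Conformal surfaces may be nonorientable. We call a compact subset $K$ of an open conformal surface $M$ \emph{Runge} if no component of $M\setminus K$ is relatively compact. The following is \cite[Definition 1.1]{DF}, stated for a Riemannian target.

\begin{definition}
A connected Riemannian manifold $\Omega$ is \emph{flexible} if the following holds for every open conformal surface $M$, compact Runge set $K\subset M$, finite set $A\subset K$, and $m\in\N$. Every conformal minimal immersion from a neighbourhood of $K$ to $\Omega$ is a uniform limit on $K$ of conformal minimal immersions $M\to\Omega$ which agree with it to order $m$ on $A$.
\end{definition}

\begin{definition}
A complete, connected, oriented Riemannian manifold $(X,g)$ of dimension $n\ge 3$ is \emph{asymptotically locally Euclidean} (ALE) if the complement of a compact set in $X$ is diffeomorphic to $\{x\in\R^n:|x|>R\}/\Gamma$, where $\Gamma\subset SO(n)$ is a finite group acting freely on the sphere, and for some $\tau>0$ we have
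\begin{equation}\label{eq:ALE}
	\di^\alpha(g_{ij}-\delta_{ij})=O\big(|x|^{-\tau-|\alpha|}\big)\quad\text{for every multiindex }\alpha.
\end{equation}
If $\Gamma$ is trivial, $X$ is \emph{asymptotically flat}.
\end{definition}

By a \emph{closed minimal hypersurface} we mean a compact embedded stationary hypersurface without boundary; for $n\ge 8$ a singular set of dimension at most $n-8$ is allowed. In an ALE manifold all of them lie in a fixed compact set. The unbounded component of the complement of the closure of their union is the \emph{exterior region} of $X$, and its boundary is the \emph{horizon}. Our main result is the following; it is proved in Section \ref{sec:horizon}.

\begin{theorem}\label{th:main}
The exterior region of every ALE manifold $X$ is flexible, and the approximating immersions can be chosen proper as maps into $X$. In particular, an ALE manifold without closed minimal hypersurfaces is flexible.
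\end{theorem}

We deduce it from a more precise statement. A $\Cscr^2$ function $\rho$ is \emph{strongly $p$-plurisubharmonic} if $\tr_\Lambda\Hess\rho>0$ for every tangent $p$-plane $\Lambda$ (see \cite{HL}). A compact set $L\subset X$, possibly empty, is \emph{$p$-convex} if it is the zero set of a $\Cscr^2$ exhaustion function $\rho:X\to[0,\infty)$ which is strongly $p$-plurisubharmonic on $X\setminus L$. The condition becomes weaker as $p$ increases.

\begin{theorem}\label{th:convex}
Let $L$ be a compact $(n-1)$-convex set in an ALE manifold $X$ of dimension $n$. Let $K$ be a compact Runge set in an open conformal surface $M$, $A\subset K$ a finite set, and $m\in\N$. Every conformal minimal immersion $f$ from a neighbourhood of $K$ to $X$ with $f(bK)\cap L=\varnothing$ can be approximated in $\Cscr^1(K)$ by proper conformal minimal immersions $\tilde f:M\to X$ which agree with $f$ to order $m$ on $A$ and satisfy $\tilde f(M\setminus\mathring K)\cap L=\varnothing$. In particular, $X\setminus L$ is flexible. If $n\ge5$ and $f$ is injective on $A$, then $\tilde f$ can be chosen an embedding.
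\end{theorem}

Theorem \ref{th:convex} is proved in Section \ref{sec:proof}. For $X=\R^n$, flexibility of complements of compact $p$-convex sets was shown in \cite{DF} for $p\le\max\{2,n-2\}$, so for $n\ge4$ the theorem says more even in Euclidean space. Since large coordinate balls are $1$-convex, taking for $f$ a small minimal disc far out in the end gives the following.

\begin{corollary}
Every open conformal surface admits a proper conformal minimal immersion into every ALE manifold, avoiding any given compact set. In dimensions $n\ge5$ it admits such an embedding.
\end{corollary}

Even the existence of one complete noncompact minimal surface in a general asymptotically flat manifold is a nontrivial matter. Chodosh and Ketover \cite{CK} found a properly embedded minimal plane through any point of an asymptotically flat $3$-manifold without closed minimal surfaces. Mazet and Rosenberg \cite{MR} showed that one can prescribe its tangent plane, or three of its points. Further examples in the doubled Schwarzschild manifold are due to Choe, Lee, and Yeon \cite{CLY}. In dimension three our surfaces are only immersed, but their topology and conformal structure are arbitrary, and they approximate any given piece of a minimal surface. One cannot expect to obtain them by simply perturbing Euclidean examples: Carlotto and Mondino \cite{CM} showed that positive mass obstructs this already for the catenoid.

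\begin{corollary}\label{cor:Ricci}
Every ALE manifold with nonnegative Ricci curvature is flexible.
\end{corollary}

This is proved in Section \ref{sec:horizon}. It covers the Eguchi--Hanson space and all other ALE gravitational instantons. Theorem \ref{th:main} also applies to the exterior of the horizon in the Schwarzschild manifold, as is seen by capping off the second end. The next example shows that flexibility may fail behind a horizon.

\begin{example}
Let $Y=\mathbb H^n/G$ be a closed oriented hyperbolic manifold. Write $d_p$ for the distance from $p\in\mathbb H^n$, and fix $o\in\mathbb H^n$. The function $\psi=-(\cosh d_o)^{-1/2}$ satisfies $\tr_\Lambda\Hess\psi\ge|\psi|/4$ for all $2$-planes $\Lambda$, while $\tr_\Lambda\Hess\log d_p\ge0$. Choose $r_1<1$ such that the balls $B(p,r_1)$, $p\in Go$, have disjoint closures. On each of them $1/2\le\psi/\psi(p)\le2$. Let $\chi$ be a cutoff function supported in $[0,r_1)$ and equal to $1$ near $0$. For small $a>0$ the negative function
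\[
	\psi_1=\psi+a\sum_{p\in Go}|\psi(p)|\,\chi(d_p)\log d_p
\]
is strongly $2$-plurisubharmonic off $Go$. On $B(p,r_1)$ we replace it by $\max\{\psi_1,3\psi(p)\}$. The new function $\psi_2$ is constant on $B(p,r_0)$ for some $r_0>0$ independent of $p$.

Give $X=Y\#\R^n$ an asymptotically flat metric, changing $Y$ only in the image of $B(o,r_0/2)$. Then $\psi_2$ extends by constants to the corresponding $G$-cover of $X$. Its composition with the lift of a conformal minimal immersion $\C\to X$ is negative and subharmonic, hence constant. Therefore no such immersion meets the part of $Y$ outside the closed ball of radius $r_1$, and $X$ is not flexible.
\end{example}

The main new tool is Theorem \ref{th:RH}, which attaches a family of entire minimal planes, or of small minimal discs, to the boundary of a compact minimal surface. The form of the solution is suggested by the Euclidean Riemann--Hilbert method of Alarc\'on and Forstneri\v c \cite{AF} and Alarc\'on et al.\ \cite{ADFL15}. The attached surfaces are traversed $N$ times, where $N\to\infty$, so the nonlinear equation must be solved with estimates independent of $N$. Moreover, the smallness required of the metric must not depend on the given surface. We achieve this by splitting the equation into an ordinary differential equation and a $\bar\di$-equation, and by solving the latter with a Cauchy kernel localized at the scale $1/N$. A Runge theorem for another nonintegrable equation, that of pseudoholomorphic curves, was obtained in a different way by Gournay \cite{Go}.

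Our method needs a Euclidean end, and it leaves the following question open.

\begin{problem}
Is every closed Riemannian manifold of dimension at least three with positive sectional curvature flexible?
\end{problem}

\section{Preliminaries}\label{sec:prelim}

A \emph{bordered domain} is a compact, possibly disconnected domain with real analytic boundary in an open conformal surface $M$. Unless stated otherwise, an immersion of a compact set is smooth on a neighbourhood of that set. A conformal immersion is minimal if and only if it is harmonic.

Let $K$ be a bordered domain, $A\subset\mathring K$ a finite set, and $f:K\to X$ an immersion which is conformal and minimal near $A$. Fix a metric in the conformal class of $M$. For $F=\exp_f\xi$ close to $f$ we set
\[
	\Pc(F)=(H(F),Q(F)).
\]
Here $H(F)$ is the mean curvature vector of $F$, parallel transported to $f$ and projected to the normal bundle of $f$, and $Q(F)$ is the trace-free part of $F^*g/\tr F^*g$. Thus $\Pc(F)=0$ precisely when $F$ is conformal and minimal.

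Assign integers $m_p\ge0$ to the points $p\in A$, and let $k\ge\max\{5,m_p+4\}$ for all $p\in A$. Let $\Xc$ be the space of sections $\xi$ of $f^*TX$ in the Sobolev class $H^k(K)$ whose $m_p$-jet vanishes at every $p\in A$. Let $\Yc$ be the space of pairs $(H,Q)$ of class $H^{k-2}(K)\times H^{k-1}(K)$ whose jets of orders $m_p-2$ and $m_p-1$, respectively, vanish at every $p\in A$; a negative order imposes no condition. Then $\Pc$ is a smooth map from a neighbourhood of $0\in\Xc$ to $\Yc$. Denote its differential at $0$ by $\Lc$.

\begin{lemma}\label{lem:onto}
The operator $\Lc:\Xc\to\Yc$ is surjective. For every $h$ in a small closed ball of $\Yc$ there is $f_h=\exp_f\xi_h$ with $\xi_h\in\Xc$, $\|\xi_h\|\le C\|h\|$, and $\Pc(f_h)=\Pc(f)+h$. The map $h\mapsto\xi_h$ is weakly continuous.
\end{lemma}

\begin{proof}
Write $\xi=\nu+df(\chi)$ with $\nu$ normal. The mean curvature is invariant under reparameterization. Hence, in isothermal coordinates for $f^*g$ and up to bundle isomorphisms,
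\[
	\Lc\xi=\big(\Delta\nu+L_1\nu+L_0\chi,\ \bar\di\chi+L_0'(\nu,\chi)\big),
\]
where the subscripts indicate the orders of the operators. This system is elliptic on a neighbourhood of $K$. A parametrix there gives a right inverse on $K$ modulo a compact operator, so $\Lc\Xc$ is closed.

A functional annihilating $\Lc\Xc$ is a pair of distributions $T=(T_1,T_2)$ supported in $K$ such that $\Lc^*T$ is supported in $A$ and has order at most $m_p$ at $p$. Off $A$ the pair $T$ is smooth, and differentiating the second adjoint equation gives $|\Delta T|\le C(|T|+|\nabla T|)$. By unique continuation \cite{Ar}, $T$ is supported in $A$. Let $d_1,d_2$ be the orders of $T_1,T_2$ at $p$. If $d_1+2\ge d_2+1$, the first component of $\Lc^*T$ has order $d_1+2$; otherwise the second one has order $d_2+1$. Thus $d_1\le m_p-2$ and $d_2\le m_p-1$, so $T$ annihilates $\Yc$. This proves surjectivity.

Let $\mathcal R$ be a bounded right inverse. We take $\xi_h=\mathcal Ry$, where $y$ is the unique small solution given by the inverse function theorem. Weak continuity follows from uniqueness and the compactness of the inclusion $H^k\subset\Cscr^2$.
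\end{proof}

The next lemma replaces Mergelyan's theorem; compare Chakrabarti \cite{Ch} for pseudoholomorphic curves.

\begin{lemma}\label{lem:arcs}
Let $f:K\to X$ be a conformal minimal immersion of a bordered domain. Let $\gamma$ be a finite union of disjoint smooth arcs meeting $K$ at most in their endpoints, transversely to $bK$, and extend $f|_K$ continuously to $K\cup\gamma$. Then $f$ can be approximated in $\Cscr^1(K)$ and uniformly on $\gamma$ by conformal minimal immersions of a neighbourhood of $K\cup\gamma$ which agree with $f$ to a given order on $A$.
\end{lemma}

\begin{proof}
Approximate $f|_\gamma$ by immersed paths which agree with the original immersion near $K$. Extend $df$ to a conformal $1$-jet along them; this is possible since $S^{n-2}$ is connected. The harmonic map equation determines all higher transverse derivatives along $\gamma$. By Borel's lemma there is an immersion $f_0$ of a bordered neighbourhood of $K\cup\gamma$, equal to $f$ near $K$, whose tension field vanishes to infinite order on $\gamma$. The Hopf differential of $f_0$ vanishes on $\gamma$ and is holomorphic to infinite order there, so it too vanishes to infinite order. Hence so does $\Pc(f_0)$.

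Let $\chi_r$ be standard cutoff functions, equal to $1$ near $\gamma$ and supported within distance $r$ of it. Then $h=-\chi_r\Pc(f_0)$ tends to $0$ in $\Yc$ as $r\to0$. It remains to apply Lemma \ref{lem:onto} to $f_0$ and $h$.
\end{proof}

\begin{lemma}\label{lem:embed}
If $n\ge5$, every conformal minimal immersion $f:K\to X$ which is injective on $A$ can be approximated in $\Cscr^1(K)$ by conformal minimal embeddings which agree with $f$ to a given order on $A$.
\end{lemma}

\begin{proof}
We work on a slightly larger domain. Near $f$ the set $\Pc^{-1}(0)$ is a manifold with tangent space $\ker\Lc$. Let $p\notin A$ and $q\ne p$. Adding $p$, and $q$ if $q\notin A$, to $A$ with order zero does not change $\Yc$. By Lemma \ref{lem:onto} there is therefore $\xi\in\ker\Lc$ with $\xi(q)=0$ and arbitrary $\xi(p)$. Maps close to $f$ have no double points $(p,q)$ near the diagonal or near $A\times A$. On the remaining compact set of pairs, the map $(F,p,q)\mapsto(F(p),F(q))$ is transverse to the diagonal of $X\times X$ when $F$ ranges over a suitable finite dimensional family in $\Pc^{-1}(0)$. As $n>4$, a generic member is injective.
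\end{proof}

We now write the minimal surface equation as a first order system. Let $z=t+is$ be the coordinate on the cylinder $\C/2\pi i\Z$, and put $Z[a,b]=\{a\le t\le b\}$. The dot denotes the standard complex bilinear form on $\C^n$, the symbol $\perp$ refers to this form, and
\[
	\nullq_*=\{\Phi\in\C^n\setminus\{0\}:\Phi\cdot\Phi=0\}
\]
is the punctured null quadric. A \emph{frame} is a smooth family of complex linear isomorphisms $\be(z,x):\C^n\to T_xX\otimes\C$, defined for $(z,x)$ in an open set, which pull back $g$ to a constant multiple of the dot product. Set
\[
	\omega=\omega_0+\omega_1[\overline\Phi],\qquad \omega_0=-\be^{-1}\db\be,\qquad
	\omega_1[\overline\Phi]=-\tfrac12\be^{-1}\nabla_{\overline{\be\Phi}}\,\be .
\]
These matrices belong to $\mathfrak{so}(n,\C)$. Consider the system
\begin{equation}\label{eq:system}
	\di_tF=\Re\big(\be(z,F)\Phi\big),\qquad \db\Phi=\omega(z,F,\Phi)\Phi,\qquad \Phi\in\nullq_*.
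\end{equation}

\begin{lemma}\label{lem:system}
A conformal minimal immersion $F$ solves \eqref{eq:system} with $\be\Phi=2\di_zF$. Conversely, for a $\Cscr^1$ solution of \eqref{eq:system} on $Z[a,b]$, the field $\sigma=\di_sF+\Im(\be\Phi)$ satisfies
\begin{equation}\label{eq:sigma}
	\nabla_t\sigma=\Re\big((\nabla_\sigma\be)\Phi\big).
\end{equation}
If $\sigma=0$ for $t=a$, then $F$ is a conformal minimal immersion and $\be\Phi=2\di_zF$.
\end{lemma}

\begin{proof}
The first claim restates the harmonic map equation $\nabla_{\bar z}\di_zF=0$. For a solution of \eqref{eq:system} we have $2\db F=\overline{\be\Phi}+i\sigma$, and hence $2\nabla_{\bar z}(\be\Phi)=i(\nabla_\sigma\be)\Phi$. Since $\nabla_s\di_tF=\nabla_t\di_sF$, the imaginary part of the left side is $\nabla_t\sigma$. This gives the linear equation \eqref{eq:sigma}, and the last claim follows.
\end{proof}

\section{Families of minimal planes and discs}\label{sec:models}

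We may assume that $\tau\le1/2$ in \eqref{eq:ALE}. For $\zeta\in\C$ we write
\[
	\zz=1+|\zeta|,\qquad v_0=(1,-i,0,\dots,0),\qquad \hat\zeta=\Re(v_0\zeta)\in\R^2\times\{0\}.
\]
Identifying $\C^{n-2}$ with $\{0\}\times\C^{n-2}$, we parameterize $\nullq_*$ near $v_0$ by
\[
	v(\beta)=(1+\beta_0)\big(v_0+\beta'-\tfrac14(\beta'\cdot\beta')\bar v_0\big),\qquad
	\beta=(\beta_0,\beta')\in\C\times\C^{n-2}.
\]
Let $\epsilon>0$ be small. We use two kinds of charts $\Pi$ on $X$.

\emph{Charts for planes.} After a dilation of the coordinates on the end and a constant rescaling of $g$, we have $|\di^\alpha(g_{ij}-\delta_{ij})|\le\epsilon|x|^{-\tau-|\alpha|}$ for $|x|\ge1/4$ and $|\alpha|\le2$. Let $|x|\ge1$ and $O\in SO(n)$ satisfy
\begin{equation}\label{eq:perp}
	|x+O\hat\zeta|\ge\tfrac23(|x|+|\zeta|)\quad\text{for all }\zeta\in\C.
\end{equation}
This holds if the plane $O(\R^2)$ is nearly orthogonal to $x$. Put $\Pi(y)=x+Oy$, followed by the projection to $X$, and $g_\Pi=\Pi^*g$. Note that
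\begin{equation}\label{eq:tube}
	|y-\hat\zeta|\le\zz/10\quad\Longrightarrow\quad|\Pi(y)|>\tfrac12(|x|+|\zeta|).
\end{equation}

\emph{Charts for discs.} Given $x\in X$, an orientation preserving isometry $O:\R^n\to T_xX$, and a small $r>0$, put $\Pi(y)=\exp_x(rOy)$ for $|y|<4$ and $g_\Pi=r^{-2}\Pi^*g$. This metric differs from the Euclidean one by $O(r^2)$ in every $\Cscr^j$ norm, uniformly in $x$ and $O$.

In both cases let $E=g_\Pi^{-1/2}$, and let $\omega_1$ be associated with the frame $\be=d\Pi\circ E$. For a conformal minimal immersion $\varphi(\zeta)$ into the chart we define $V$ by $2\di_\zeta\varphi=E(\varphi)V$. Then
\begin{equation}\label{eq:profile}
	\di_{\bar\zeta}V=\omega_1(\varphi)[\overline V]V.
\end{equation}
We call $(\Pi,\varphi)$ an \emph{$\epsilon$-model} if $\varphi(0)=0$ and, for $|y-\hat\zeta|\le\zz/10$,
\begin{align}
	|E-I|+\zz\big(|\di_yE|+|\omega_1|\big)+\zz^2|\di_y\omega_1|&\le C_0\epsilon\zz^{-\tau},\label{eq:coef}\\
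	|V-v_0|+\zz^{-1}|\varphi-\hat\zeta|&\le C_0\epsilon\zz^{-\tau}.\label{eq:model}
\end{align}
Here $\zeta\in\C$ for planes, $|\zeta|\le1$ for discs, and $C_0$ depends only on $n$ and $\tau$. For planes, \eqref{eq:coef} follows from \eqref{eq:tube}.

\begin{lemma}\label{lem:planes}
If $\epsilon$ is small, every chart for planes carries an $\epsilon$-model $\varphi:\C\to\R^n$. It is smooth in $(x,O,\zeta)$, and the derivatives of $V$ with respect to $(x,O)$ are $O(\zz^{-\tau})$. Furthermore, $|\di_OV(0)|\le C_0\epsilon$.
\end{lemma}

\begin{proof}
We seek $\varphi=\hat\zeta+\psi$ and $V=v(\beta)$ solving
\[
	\psi(\zeta)=\Re\int_0^1\big(E(\varphi)V-v_0\big)(\lambda\zeta)\,\zeta\,d\lambda,\qquad
	\beta=\frac1{\pi\zeta}*\Big(v'(\beta)^{-1}\omega_1(\varphi)[\overline V]V\Big).
\]
The second equation makes sense because $v'(\beta)$ is an isomorphism onto $V^\perp$. We use the norms $\|\psi\|=\sup\zz^{\tau-1}|\psi|$ and $\|\beta\|=\sup\zz^\tau|\beta|$ on continuous maps. The Cauchy transform takes functions of size $\zz^{-1-\tau}$ to functions of size $\zz^{-\tau}$. By \eqref{eq:coef}, both right sides have norm at most $C_0\epsilon$ at $(\psi,\beta)=0$. On a small fixed ball their Lipschitz constants are at most $C_0\epsilon$, except for that of the first one with respect to $\beta$, which is at most $C_0$. So we have a contraction for the norm $\|\psi\|+4C_0\|\beta\|$, and the fixed point satisfies \eqref{eq:model}. By \eqref{eq:ALE} the contraction is smooth jointly in the unknowns and in $(x,O)$, and its derivative in $O$ is $O(\epsilon)$. The same then holds for the fixed point.

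The map $\beta$ is locally H\"older continuous. The first equation is an ordinary differential equation along rays with parameter $\zeta$, so $\varphi$ is as regular as $\beta$. The second one gains a derivative. Hence both maps are smooth. With $\zeta=e^z$, the pair $(\varphi,\zeta V)$ solves \eqref{eq:system}. Both $\sigma$ and the coefficient in \eqref{eq:sigma} are $O(e^t)$ as $t\to-\infty$, so $\sigma=0$. Thus $\varphi$ is a conformal minimal immersion. Joint smoothness follows from elliptic regularity.
\end{proof}

\begin{lemma}\label{lem:discs}
Given $\epsilon>0$ and $\lambda_0>0$, the following holds for all small $r>0$. For every chart for discs and every $\lambda\in\C^{n-2}$ with $|\lambda|\le\lambda_0$ there is an $\epsilon$-model, smooth in $(x,O,\lambda,\zeta)$, such that $d\varphi(0)=d\hat\zeta$ and, uniformly in the parameters,
\begin{equation}\label{eq:disc}
	\varphi(\zeta)=\hat\zeta+\tfrac r2\Re(\lambda\zeta^2)+O(r^2|\zeta|^2).
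\end{equation}
\end{lemma}

\begin{proof}
The Euclidean minimal disc $\varphi^0(\zeta)=\Re\int_0^\zeta v(0,r\lambda\zeta')\,d\zeta'$, $|\zeta|\le2$, has the required expansion. It satisfies the equation $\Pc=0$ for the metric $g_\Pi$ up to an error $O(r^2)$, and it is exactly conformal at $0$. As $r\to0$, the linearization converges to that of the flat disc in $\R^n$. The latter is surjective by Lemma \ref{lem:onto} with $A=\{0\}$ and $m_0=1$. The implicit function theorem gives a correction of size $O(r^2)$ in $H^k$ with vanishing $1$-jet at $0$, depending smoothly on the parameters.
\end{proof}

By a \emph{loop of models} we mean a family $(\Pi_s,\varphi_s)$ given by one of these lemmas, with parameters that are smooth in $s\in\R$ and $2\pi$-periodic. For planes, periodicity means that $x(s+2\pi)=\gamma x(s)$ and $O(s+2\pi)=\gamma O(s)$ for some $\gamma\in\Gamma$.

\begin{lemma}\label{lem:generic}
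Consider a loop of $\epsilon$-models, with $\epsilon$ small, and a smooth loop of nonzero null vectors $a(s)\in T_{x(s)}X\otimes\C$. For planes, assume that \eqref{eq:perp} persists under small changes of $O(s)$. For almost every $O_1\in SO(n)$ near $I$, the models with parameters $O(s)O_1$ satisfy $g\big(a(s),\di_\zeta(\Pi_s\circ\varphi_s)(0)\big)\ne0$ for all $s$.
\end{lemma}

\begin{proof}
The group $SO(n)$ acts transitively on the projectivized null quadric, and $V(0)-v_0$ is $O(\epsilon)$ together with its derivative in $O$. Hence the map taking $O_1$ to the line spanned by $\di_\zeta(\Pi_s\circ\varphi_s)(0)$ is a submersion to the quadric. The null lines orthogonal to $a(s)$ form two smooth families of submanifolds of real codimension at least two, namely the line $\C a(s)$ and the rest. Since $s$ is a single real parameter, the transversality theorem applies.
\end{proof}

\section{A Riemann--Hilbert theorem}\label{sec:RH}

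Let $K$ be a bordered domain. Near each component of $bK$ choose a conformal coordinate $z=t+is\in\C/2\pi i\Z$ in which $K=\{t\le0\}$. For $T\ge0$ let $K[T]$ be the conformal surface obtained by attaching $Z[0,T]$ to each boundary component. For small $T<0$ let $K[T]$ be $K$ without the collars $\{t>T\}$.

\begin{theorem}\label{th:RH}
For every $m\in\N$ there is $\epsilon=\epsilon(n,\tau,m)>0$ with the following property. Let $f:K\to X$ be a conformal minimal immersion and $A\subset\mathring K$ a finite set. Assume that on each component of $bK$ we are given a loop of $\epsilon$-models with $\Pi_s(0)=f(is)$ and
\begin{equation}\label{eq:nondeg}
	g\big(\di_zf(is),\di_\zeta(\Pi_s\circ\varphi_s)(0)\big)\ne0\quad\text{for all }s,
\end{equation}
and that one of the following holds:
\begin{enumerate}[\rm (a)]
\item the models are discs and $T=0$;
\item the models are planes, $T>0$ is arbitrary, and $O(s)=\widetilde O(is)$ for an entire map $\widetilde O:\C\to SO(n,\C)$.
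\end{enumerate}
Then for a sequence of integers $N\to\infty$ there are negative numbers $t_N\to0$ and continuous maps $F_N:K[T]\to X$ which are conformal minimal immersions in the interior, agree with $f$ to order $m$ on $A$, and satisfy the following conditions.
\begin{enumerate}[\rm (i)]
\item The $\Cscr^1$ distance between $F_N$ and $f$ on $K[t_N]$ tends to zero.
\item For $t_N\le t\le\min\{T,N^{-1/2}\}$ we have $F_N(z)=\Pi_s(u(z))$, where the distance from $u(z)$ to the curve $\varphi_s(\{|\zeta|=e^{Nt}\})$ is $O\big(N^{-1/3}(1+e^{Nt})\big)$.
\item In case {\rm (b)}, $|F_N|\ge c_1e^{Nt}$ on $Z[N^{-1/2},T]$, with $c_1>0$ independent of $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $k=m+4$ and $\ell=2k+5$. Fix $\delta\le\min\{\tau/4,1/(20\ell)\}$ with $1/\delta\in\N$, and let $N$ be a large multiple of $2/\delta$. Set
\begin{gather*}
	\zeta=e^{Nz},\qquad w=\sqrt N\,e^{Nz/2},\qquad t_N=-\ell N^{-1}\log N,\\
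	\vartheta=N^{(1-\ell)/2},\qquad \mu(t)=\max\{1,e^{-\delta Nt}\}.
\end{gather*}
Thus $w^2=N\zeta=\di_z\zeta$, we have $|w|=\vartheta$ for $t=t_N$, and $\mu\le N^{1/20}$ for $t\ge t_N$. Constants denoted by $C_0$ depend only on $n,\tau,m$. Those denoted by $C$, or implied by $O(\cdot)$, may depend on all the data in the theorem, but not on $N$ or on the variables $h$ and $\eta$ introduced below. We call $\{t\le N^{-1/2}\}$ the \emph{near zone} and $\{t\ge N^{-1/2}\}$ the \emph{far zone} of $Z[t_N,T]$. The far zone is empty for discs.

Use the spaces $\Xc,\Yc$ for $f$, with $m_p=m$. Let $\mathcal B$ be the set of $h\in\Yc$ with $\|h\|\le1/N$ which vanish on the collars $Z[t_N,0]$. Fix $h\in\mathcal B$ and let $f'=f_h$ be given by Lemma \ref{lem:onto}. This map is $O(1/N)$-close to $f$ in $H^k$, and it is conformal and minimal on the collars. In Steps 1--4 we construct on each cylinder $Z[t_N,T]$ a conformal minimal immersion which is very close to $f'$ near $t=t_N$. In Step 5 we choose $h$ so that the pieces fit together.

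\smallskip\noindent\emph{Step 1: The form of the solution.}
We may assume that the function \eqref{eq:nondeg} has even winding number. Otherwise, let $\varrho_s$ be the rotation of $\R^2\times\{0\}$ by the angle $s$, and replace $\Pi_s$ by $\Pi_s\circ\varrho_s$ and $\varphi_s(\zeta)$ by $\varrho_s^{-1}\varphi_s(e^{is}\zeta)$. For planes this is, by uniqueness, the model with parameter $O(s)\varrho_s$. The change multiplies \eqref{eq:nondeg} by $e^{is}$ and affects neither the estimates nor the conclusions.

For discs we use at $z=t+is$ the frame of the chart $\Pi_s$. For planes we use $\be(z,x)=g(x)^{-1/2}\widetilde O(z)$. This frame is well defined on the cylinder by $\Gamma$-equivariance, it equals the frame of $\Pi_s$ when $t=0$, and it has $\omega_0=0$. Writing $F=\Pi_s(u)$ and $E(z,y)=(d\Pi_s)^{-1}\be$, the first equation in \eqref{eq:system} becomes
\begin{equation}\label{eq:ODE}
	\di_tu=\Re\big(E(z,u)\Phi\big).
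\end{equation}
Let $(u',\Phi')$ be the solution on $Z[t_N,0]$ corresponding to $f'$.

The group $\C^*\cdot SO(n,\C)$ acts transitively on $\nullq_*$; let $\mathfrak g$ be its Lie algebra. Composing $V_s(\zeta)$ with a fixed local holomorphic section of the orbit map, we get group elements $R(s,\zeta)$ close to $I$ with $Rv_0=V_s(\zeta)$. For small $c\in\R^n$ define
\[
	a'=R(s,0)^{-1}\Phi',\qquad a=\exp\Big(\sum_{j=1}^nc^jG_j(s)\Big)a'\quad\text{on }Z[t_N,0],
\]
and put $a(t+is)=a(is)$ for $t\ge0$. The smooth loops $G_j$ in $\mathfrak g$ will be chosen in Step 2. The null vector $a$ is close to $a^0(s)=2R(s,0)^{-1}\be^{-1}\di_zf(is)$. The function $a^0\cdot v_0$ has no zeros and has even winding number.

The bundle $\{a^0(s),v_0\}^\perp$ over the circle has the connected structure group $SO(n-2,\C)$, so it has an orthonormal frame. By projection and orthonormalization we extend this to an orthonormal basis $\nu_0,\dots,\nu_{n-3}$ of $\{a,v\}^\perp$ which is holomorphic in $(a,v)$ near $(a^0(s),v_0)$. For small $\eta=(\beta,\alpha)\in\C^{n-1}\times\C^{n-3}$ set
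\begin{gather*}
	v=v(\beta),\qquad b=\sqrt{-2a\cdot v}\,\Big(\sqrt{1-\alpha\cdot\alpha}\;\nu_0+\sum_{j=1}^{n-3}\alpha_j\nu_j\Big),\\
	\Psi=a+wb+w^2v,\qquad \Phi=R(s,\zeta)\Psi.
\end{gather*}
The vectors $a,b,v$ are linearly independent and $b\cdot b=-2a\cdot v$. Hence $\Psi\in\nullq_*$ for all $w$. Our unknown is the function $\eta(z)$.

Let $D=\di_\eta\Psi$. Differentiating the relations $a\cdot b=b\cdot v=v\cdot v=b\cdot b+2a\cdot v=0$ with $a$ fixed, we see that the variations $(\dot b,\dot v)$ form the span of
\[
	(2a,b),\quad (b,2v),\quad (\nu,0),\quad(0,\nu),\qquad \nu\in\{a,b,v\}^\perp.
\]
On this space the map $(\dot b,\dot v)\mapsto w_0\dot b+w_1\dot v$ has rank $n-1$ for every $(w_0,w_1)\ne0$. Thus $D$ maps onto $\Psi^\perp$ for $w\ne0$. Let $D^+$ be its Moore--Penrose inverse. As the rank is constant, $wD^+$ is a smooth function of $(s,a,\eta,w)$ for $|w|\le1$, and $w^2D^+$ is a smooth function of $(s,a,\eta,1/w)$ for $|1/w|\le1$. At $1/w=0$ the latter equals $(v'(\beta)^+,0)$, which does not depend on $f$.

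The second equation in \eqref{eq:system} is equivalent to $\db\Psi=B\Psi$, where $B=B_0+B_1[\overline\Psi]-\bar w^2B_2\in\mathfrak g$ and
\[
	B_0=R^{-1}\omega_0R-\tfrac i2R^{-1}\di_sR,\quad
	B_1[\overline\Psi]=R^{-1}\omega_1[\overline{R\Psi}]R,\quad B_2=R^{-1}\di_{\bar\zeta}R.
\]
Here $R$ is differentiated with $s$ and $\zeta$ as independent variables. The vector
\[
	Y=B\Psi-\db a-w\big(\tfrac i2\di_sb+\di_ab\,\db a\big)
\]
lies in $\Psi^\perp$, because $B\in\mathfrak g$ and the subtracted terms are the derivative of the null vector $\Psi$ at fixed $w$ and $\eta$. So it suffices to solve
\begin{equation}\label{eq:dbar}
	\db\eta=S,\qquad S:=D^+Y.
\end{equation}

By Section \ref{sec:models}, in the near zone and for $|y-\hat\zeta|\le\zz/10$ we have $|E|\le C_0$ and
\begin{equation}\label{eq:B}
\begin{split}
	|\di_yE|+|B_1|+|B_2|+\zz|\di_yB_1|&\le C_0\epsilon\zz^{-1-\tau},\\
	|B_0|+\zz|\di_yB_0|&\le C\zz^{-\tau}.
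\end{split}
\end{equation}
Replacing $z$ by $is$, at fixed $\zeta$ and $y$, changes $E$ by $O(|t|)$ and $B_1$ by $O(|t|\zz^{-1-\tau})$. In the far zone the bounds hold with $C$ in place of $C_0$, as long as $|\Pi_s(y)|\ge|\zeta|/C$.

\smallskip\noindent\emph{Step 2: The ordinary differential equation.}
Let $\eta$ be continuous on $Z[t_N,T]$ with
\begin{equation}\label{eq:ball}
	\|\eta\|:=\sup|\eta|/\mu\le N^{-1/3}.
\end{equation}
Then $|\eta|\le N^{-1/4}$. We shall determine $c$ and $u$ from $\eta$. From now on a dot denotes the derivative with respect to $\eta$ in a direction $\dot\eta$ with $\|\dot\eta\|=1$.

On the circle $t=t_N$ we solve $\di_sF=-\Im(\be\Phi)$ for $0\le s\le2\pi$ with $F(t_N)=f'(t_N)$, and we choose $c$ so that this curve closes. To see that this is possible, first replace $\Phi$ by $R(s,0)a$. For $c=0$ the solution is then the closed curve $f'$. In the limiting situation $t=0$, $f'=f$, the vectors $\Im(\be R(s,0)Ga^0)$, $G\in\mathfrak g$, fill the tangent space of $X$. Hence we can choose loops $G_j$, supported in a short interval and independent of $N$ and $h$, such that the endpoint of the curve has an invertible derivative in $c$. This persists uniformly for large $N$. On $t=t_N$ the difference $\Phi-R(s,0)a$ is $O(\vartheta)$, together with its partial derivatives in $c$ and $\eta$. The implicit function theorem gives a unique small $c$ closing the curve, and
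\begin{equation}\label{eq:initial}
	|c|+|u-u'|\le C\vartheta,\qquad |\dot c|+|\dot u|\le C\vartheta\mu(t_N)\qquad\text{for }t=t_N.
\end{equation}

We extend $u$ to $t\ge t_N$ by \eqref{eq:ODE}. Since $|\Phi|\le C_0N|\zeta|+C$, we have
\[
	\int|\di_yE|\,|\Phi|\,dt\le C_0
\]
for large $N$, as long as \eqref{eq:B} applies. This bounds the factor in Gronwall's inequality in all that follows.

In the near zone we compare $u$ with $\varphi_s(\zeta)$, whose $t$-derivative is $\Re(E(is,\varphi_s)w^2V_s)$. The initial difference is $O(N^{-1}\log N)$, and $\Phi-w^2V_s=O(1+|w|+|w|^2\mu\|\eta\|)$. Therefore
\begin{equation}\label{eq:near}
	|u-\varphi_s(\zeta)|\le C\big(N^{-1/2}+\|\eta\|\big)\zz.
\end{equation}
In particular, $u$ exists throughout the near zone and stays where \eqref{eq:B} applies.

For planes, \eqref{eq:model} and \eqref{eq:near} give
\begin{equation}\label{eq:far}
	F=\Re\big(\widetilde O(z)v_0\zeta\big)+o(|\zeta|)\qquad(N\to\infty)
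\end{equation}
at $t=N^{-1/2}$. As $\widetilde Ov_0$ is a nonzero null vector, the main term has norm at least $2c_1|\zeta|$ on $Z[0,T]$ for some $c_1>0$. While $|F|\ge c_1|\zeta|$ in the far zone, both $F$ and the main term have $t$-derivative $\Re(\widetilde Ov_0w^2)+o(|w|^2)$. Hence $F$ exists, and satisfies \eqref{eq:far} and $|F|\ge c_1|\zeta|$, in the entire far zone.

The function $|w|\mu$ is increasing, so \eqref{eq:initial} implies $|\dot\Phi|\le(C_0|w|^2+C|w|)\mu$. Integrating the linearization of \eqref{eq:ODE}, we get in the near zone
\[
	|\dot u|\le\big(C_0|\zeta|+C|w|/N\big)\mu+C\vartheta\mu(t_N),
\]
and the same with $C$ in place of $C_0$ in the far zone. Also, $\Phi-\Phi'=O(|w|)$ where $|w|\le1$. Altogether,
\begin{equation}\label{eq:udot}
\begin{aligned}
	&|c|+|u-u'|\le C|w|,\quad |\dot c|+|\dot u|\le C|w|\mu &&\text{where }|w|\le1,\\
	&|\dot u|\le C_0\zz\mu&&\text{in the near zone},\\
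	&|\dot u|\le C\zz&&\text{in the far zone}.
\end{aligned}
\end{equation}

\smallskip\noindent\emph{Step 3: Estimates of $S$.}
Now $S=S(\eta)$ depends only on $\eta$. We claim that on the ball \eqref{eq:ball}
\begin{equation}\label{eq:S}
\begin{split}
	|S(0)|&\le C\sqrt N\zz^{-\tau/2},\\
	|\dot S|&\le\Big(C_0\epsilon N|\zeta|\zz^{-1-\tau}+C\sqrt N\zz^{-\tau/2}\Big)\mu.
\end{split}
\end{equation}

Suppose first that $|w|\le1$, so $t<0$. Since $f'$ solves \eqref{eq:system}, $\db a'$ equals the value of $B\Psi$ for $u=u'$, $\Psi=a'$, and $\zeta=w=0$. After this substitution, $Y$ is a smooth function of
\begin{equation}\label{eq:variables}
	(z,u',a',\eta;\ u-u',c,\zeta,w)
\end{equation}
which is independent of $N$ and vanishes when the last four variables do. By \eqref{eq:udot} we get $|Y|\le C|w|$ and $|\dot Y|\le C|w|\mu$. Hence $|S|\le C$ and $|\dot S|\le C\mu$.

Suppose now that $|w|\ge1$. Expanding $w^2D^+$ and $\Psi/w^2$ at $1/w=0$ gives
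\[
	S=\bar w^2S_1+S_2,\qquad
	S_1(z,\zeta,u,\beta)=\Big(v'(\beta)^+\big(B_1[\overline{v(\beta)}]-B_2\big)v(\beta),\,0\Big).
\]
By \eqref{eq:B}, the remainder $S_2$, its partial derivatives in $\eta$ and $c$, and $\zz\di_uS_2$ are bounded by
\[
	C\big(\zz^{-\tau}+|w|\zz^{-1-\tau}+|w|^{-1}\big)\le C\sqrt N\zz^{-\tau}.
\]
So $S_2$ satisfies \eqref{eq:S}. In the near zone, \eqref{eq:B} and \eqref{eq:udot} give $|\dot S_1|\le C_0\epsilon\zz^{-1-\tau}\mu$. Furthermore, $S_1(is,\zeta,\varphi_s(\zeta),0)=0$ by \eqref{eq:profile}, so \eqref{eq:near} shows that $|S_1|\le CN^{-1/2}\zz^{-1-\tau}$ for $\eta=0$. In the far zone both $|w^2S_1|$ and $|w^2\dot S_1|$ are at most $CN|\zeta|^{-\tau}\le|\zeta|^{-\tau/2}$, since $|\zeta|\ge e^{\sqrt N}$. This proves \eqref{eq:S}.

\smallskip\noindent\emph{Step 4: The $\bar\di$-equation.}
Put $J=\delta N\in\N$ and
\[
	\mathcal K(z)=\frac1{\pi(e^z-1)}\cdot\frac1J\sum_{j=0}^{J-1}e^{-jz}.
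\]
This is a fundamental solution of $\db$ on the cylinder. Let $d(z)$ be the smaller of $1$ and the distance from $z$ to $0$ in the cylinder. Summing the geometric series gives
\[
	|\mathcal K(z)|\le\frac{C_0\max\{1,e^{-J\Re z}\}}{d(z)(1+Jd(z))}.
\]
For $S$ supported in $Z[t_N,T]$ set $\|S\|_*=\sup N^{-1}e^{2J|t|}|S|$. We have $\max\{1,e^{-J(t-t')}\}\le\mu(t)e^{J|t'|}$, and hence on the whole cylinder
\begin{equation}\label{eq:kernel}
	\frac{|\mathcal K*S(z)|}{\mu(t)}\le C_0\|S\|_*\int\frac{Ne^{-J|t'|}\,dt'ds'}{d(z-z')(1+Jd(z-z'))}\le C_0\|S\|_*.
\end{equation}
For the last inequality, the part of the integral where $d=1$ is at most $C_0/N$. On the rest substitute $y=J(z-z')$, and note that $\int_\C e^{-|\Re y-q|}|y|^{-1}(1+|y|)^{-1}$ is bounded uniformly in $q\in\R$.

From \eqref{eq:S} and the choice of $\delta$ we obtain
\[
	\|S(0)\|_*\le CN^{-2/5},\qquad \|\dot S\|_*\le C_0\epsilon+CN^{-7/20}.
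\]
We now fix $\epsilon$ small in terms of $C_0$. For large $N$ the map $\eta\mapsto\mathcal K*S(\eta)$ takes the ball \eqref{eq:ball} to itself and has Lipschitz constant at most $1/2$. Its fixed point solves \eqref{eq:dbar} and depends continuously on $f'\in\Cscr^2$.

Being a Cauchy transform of a bounded function, $\eta$ is H\"older continuous. Hence so is $u$, and so is $S$ on each of $Z[t_N,0]$ and $Z[0,T]$. It follows that $\eta$, $\Phi$, and $F$ are of class $\Cscr^1$ on each of these two cylinders. By construction $\sigma=0$ for $t=t_N$, and $\sigma$ is continuous across $t=0$. Lemma \ref{lem:system} gives $2\di_zF=\be\Phi$. Thus $F$ is a conformal $\Cscr^1$ immersion of $Z[t_N,T]$ which is weakly harmonic, and hence smooth and minimal in the interior.

\smallskip\noindent\emph{Step 5: Gluing.}
We first estimate $u-u'$ in $H^k$ near $t=t_N$. On $Z[t_N,t_N+2/N]$ use the coordinate $N(z-t_N)$, and put $p=(u-u')/\vartheta$ and $\hat w=w/\vartheta$. The quantities $p$, $c/\vartheta$, $\hat w$, and $1/\hat w$ are bounded. Recall that $Y$ vanishes when the last four variables in \eqref{eq:variables} do. The same holds for $du-du'$, since the equation $2\di_zF=\be\Phi$ expresses $du$ as a smooth function of $(z,u,\Phi)$. By Taylor's formula, $\bar\di\eta$ and $dp$ are therefore smooth functions of $(z,u',a',\eta,p,c/\vartheta,\hat w)$, with bounds on all derivatives independent of $N$.

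In the new coordinate, $u'$ and $a'$ are bounded in $H^{k-1}$ on sets of unit size. For $t<t_N$ the function $\eta=\mathcal K*S$ is holomorphic, and by \eqref{eq:kernel} it is bounded for $t\ge t_N-2/N$. The Cauchy transform of a smoothly bounded domain gains one derivative up to the boundary. Bootstrapping thus gives uniform bounds for $\eta$ in $H^{k-1}$ and for $p$ in $H^k$ on sets of unit size in $Z[t_N,t_N+1/N]$.

Extend $u-u'$ across $t=t_N$ by a fixed reflection operator of order $k$ and a cutoff in the new coordinate, so that it vanishes for $t\le t_N-1/N$. Adding this extension to $u'$, on every collar, yields a map $F^h:K[T]\to X$ which equals $f'$ on $K[t_N-1/N]$ and equals $F$ on the cylinders $Z[t_N,T]$. In the original coordinate, its $H^k$ distance from $f'$ on $K[t_N+1/N]$ is at most
\[
	CN^k\vartheta=CN^{-2}.
\]
The section $\Pc(F^h)$ vanishes for $t_N\le t\le t_N+1/N$, and we extend it by zero to $K$. Since $\Pc(f')=h$, the map
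\[
	\mathcal T(h)=h-\Pc(F^h)
\]
satisfies $\|\mathcal T(h)\|\le CN^{-2}$. Hence it takes $\mathcal B$ to itself for large $N$.

In the weak topology, the convex set $\mathcal B$ is compact and metrizable. If $h_j\to h$ weakly, then $f_{h_j}\to f_h$ in $\Cscr^2$, so $F^{h_j}\to F^h$ uniformly. By the $H^k$ bound this convergence holds in $\Cscr^2(K[t_N+1/N])$, and it follows that $\mathcal T(h_j)\to\mathcal T(h)$ weakly. The Schauder--Tychonoff theorem gives a fixed point $h$ of $\mathcal T$. Then $F_N=F^h$ is a conformal minimal immersion which agrees with $f$ to order $m$ on $A$ and satisfies (i). Conditions (ii) and (iii) follow from \eqref{eq:near} and \eqref{eq:far}.
\end{proof}

\section{Proof of Theorem \ref{th:convex}}\label{sec:proof}

Fix $M$, $A$, and $m$, and take $\epsilon$ from Theorem \ref{th:RH}. In this section, approximation of a conformal minimal immersion on a bordered domain $K$ with $A\subset\mathring K$ means approximation in $\Cscr^1(K)$ by conformal minimal immersions which agree with it to order $m$ on $A$. A bordered domain $K'$ is a \emph{collar extension} of $K$ if $K\subset\mathring K'$ and $K'\setminus\mathring K$ consists of annuli, each joining a component of $bK$ to a component of $bK'$.

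Attaching planes allows us to cross a prescribed collar, provided that the boundary lies far out in the end.

\begin{lemma}\label{lem:noncritical}
There is $R_0>0$, depending only on $X$ and $m$, with the following property. Let $R\ge R_0$, let $f:K\to X$ be a conformal minimal immersion with $|f|>2R$ on $bK$, and let $K'$ be any collar extension of $K$. Given $R'>0$, we can approximate $f$ by maps $F:K'\to X$ with $|F|>R$ on $K'\setminus\mathring K$ and $|F|>R'$ on $bK'$.
\end{lemma}

\begin{proof}
Let $R_0$ correspond to $|x|=1$ under the dilation in Section \ref{sec:models}. Enlarge $K$ slightly, so that approximation on a compact subset of $\mathring K$ suffices. Uniformize the annuli between $bK$ and the boundary of a collar extension of $K'$. The resulting coordinates extend across $bK$ by reflection, and they identify $K'$ with a domain in the interior of $K[T]$ for some $T>0$.

Lift a boundary curve $f(is)$ to a path $x(s)$ in $\R^n$ with $x(s+2\pi)=\gamma x(s)$, $\gamma\in\Gamma$. As $SO(n-1)$ is connected, there is a path $O(s)\in SO(n)$ with last column $x(s)/|x(s)|$ and $O(s+2\pi)=\gamma O(s)$. Write $\gamma=e^{2\pi P}$ with $P\in\mathfrak{so}(n)$. The loop $e^{-sP}O(s)$ is homotopic to a loop of the form $e^{sP'}$. Hence $O(s)=e^{sP}e^{sP'}\prod_je^{P_j(s)}$ for finitely many loops $P_j$ in $\mathfrak{so}(n)$. Approximating the $P_j$ by trigonometric polynomials makes $O$ entire and keeps $O(s)(\R^2)$ nearly orthogonal to $x(s)$.

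Lemmas \ref{lem:planes} and \ref{lem:generic} now provide the hypotheses of Theorem \ref{th:RH}(b). By its conclusions and \eqref{eq:tube}, the map $F=F_N$ has the stated properties for large $N$.
\end{proof}

To bring the boundary into the end we attach discs, following the Euclidean scheme in \cite{ADFL19,DF}. Given open sets $U'\subset U\subset X$, we say that $f:K\to X$ can be \emph{pushed through $U$ into $U'$} if it can be approximated by maps $F:K'\to X$, each defined on some collar extension $K'$ of $K$, with $F(K'\setminus\mathring K)\subset U$ and $F(bK')\subset U'$. This operation can be iterated.

\begin{lemma}\label{lem:push}
Let $\rho$ be a smooth strongly $(n-1)$-plurisubharmonic function on an open subset of $X$, and let $a<b<b'$. Assume that $\{\rho\ge a\}$ is closed in $X$ and that $\{a\le\rho\le b'\}$ is compact and contains no critical points. Then every conformal minimal immersion $f:K\to X$ with $f(bK)\subset\{\rho>a\}$ can be pushed through $\{\rho>a\}$ into $\{\rho>b\}$.
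\end{lemma}

\begin{proof}
Pick $b<b_1<b_2<b'$. The average of $\tr_\Lambda\Hess\rho$ over the $2$-planes $\Lambda\subset\ker d\rho_x$ is positive. Hence there is $\kappa>0$ such that the set $\mathcal G_x$ of unoriented $2$-planes $\Lambda\subset\ker d\rho_x$ with $\tr_\Lambda\Hess\rho>\kappa$ is nonempty whenever $a\le\rho(x)\le b'$. This set is connected. Indeed, each component contains a local maximum of the trace. The local maxima are the planes spanned by eigenvectors for the two largest eigenvalues of the Hessian on $\ker d\rho_x$, and these planes form a connected set.

Suppose that $\Lambda=O(\R^2)\in\mathcal G_x$, and write
\[
	\Hess\rho(O\hat\zeta,O\hat\zeta)=\tfrac12(\tr_\Lambda\Hess\rho)|\zeta|^2+\Re(q\zeta^2).
\]
The vectors $\lambda=-q\,O^{-1}\nabla\rho/|\nabla\rho|^2\in\C^{n-2}$ are uniformly bounded. By \eqref{eq:disc} and Taylor's formula, the corresponding disc satisfies
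\begin{equation}\label{eq:gain}
\begin{split}
	\rho(\Pi(\varphi(\zeta)))&=\rho(x)+\tfrac14r^2(\tr_\Lambda\Hess\rho)|\zeta|^2+O(r^3|\zeta|^2)\\
	&\ge\rho(x)+\tfrac18\kappa r^2|\zeta|^2
\end{split}
\end{equation}
for $|\zeta|\le1$ and small $r$. Fix such an $r$, so small that the discs are $\epsilon$-models and that all discs centred in $\{\rho\ge b_2\}$ lie in $\{\rho>b_1\}$. This choice is independent of $f$.

Let $\rho_0=\min\{b_1,\min_{bK}\rho\circ f\}$. Attach to each component of $bK$ an arc with one free end. Map it to a path in $\{\rho\ge\rho_0\}$ ending in $\{\rho>b_2\}$, for instance along the gradient flow. Apply Lemma \ref{lem:arcs}, and pass to a thin neighbourhood $K_1$ of the union of $K$ and the arcs which is a collar extension of $K$. The new map, still called $f$, satisfies $\rho\circ f\ge\rho_0$ on $K_1\setminus\mathring K$ up to an arbitrarily small error. Moreover, every component of $bK_1$ has a point where $\rho\circ f>b_2$.

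The set $bK_1\cap\{\rho\circ f\le b_2\}$ is therefore covered by the interiors of finitely many disjoint closed arcs on which $\rho\circ f<b'$. Since the sets $\mathcal G_x$ are connected and form an open family, along these arcs we can choose $O(s)$ smoothly with $O(s)(\R^2)\in\mathcal G_{f(is)}$, and we take $\lambda(s)$ as above. Extend $O$ and $\lambda$ to all of $bK_1$, keeping the bound on $\lambda$. This is possible because $X$ is oriented. By Lemma \ref{lem:generic}, an arbitrarily small perturbation gives \eqref{eq:nondeg}.

Apply Theorem \ref{th:RH}(a) and shrink $K_1$ slightly. By (i), (ii), and \eqref{eq:gain} we obtain an approximating map $F$ such that, up to arbitrarily small errors,
\[
	\rho\circ F\ge\rho_0\ \text{ on }K_1\setminus\mathring K,\qquad
	\rho\circ F\ge\min\{b_1,\rho_0+\kappa r^2/8\}\ \text{ on }bK_1.
\]
Finitely many repetitions prove the lemma.
\end{proof}

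\begin{lemma}\label{lem:out}
Let $L\subset X$ be a compact $(n-1)$-convex set and $\Omega=X\setminus L$. Every conformal minimal immersion $f:K\to X$ with $f(bK)\subset\Omega$ can be pushed through $\Omega$ into $\{|x|>R\}$ for any large $R$.
\end{lemma}

\begin{proof}
Approximating the function which defines $L$ in the fine $\Cscr^2$ topology on $\Omega$, we get a proper, smooth, strongly $(n-1)$-plurisubharmonic Morse function $\rho:\Omega\to(0,\infty)$ with distinct critical values, tending to $0$ at $L$ and to $\infty$ at infinity. In view of Lemma \ref{lem:push}, it suffices to pass one critical point $p$. For this we adapt the device in \cite[Sect.\ 3.11]{F}.

Let $c=\rho(p)$, and choose $0<d<c/2$ such that $c$ is the only critical value in $[c-2d,c+2d]$. On a small product neighbourhood of $p$ there are coordinates $(x',x'')\in\R^j\times\R^{n-j}$ with $\rho=c-|x'|^2+|x''|^2$. Strong $(n-1)$-plurisubharmonicity implies $j\le n-2$. Fix a cutoff function $0\le\chi(x'')\le1$ equal to $1$ near $0$. Given a small $\theta>0$, there are $0<t_0<t_1<\theta$ and a smooth concave nondecreasing function $\psi$ on $[0,\infty)$ with
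\[
	\psi(t)=t\ \text{ for }t\le t_0,\qquad \psi(t)=t_1\ \text{ for }t\ge\theta,\qquad |t\psi''(t)|\le\theta.
\]
Such a function exists because $\int_0 dt/t$ diverges. Put
\[
	\tilde\rho=\rho+t_1-\chi(x'')\big(t_1-\psi(|x'|^2)\big),
\]
with $\tilde\rho=\rho+t_1$ outside the chart. Then $\Hess\tilde\rho\ge\Hess\rho-C\sqrt\theta\,g$, so $\tilde\rho$ is strongly $(n-1)$-plurisubharmonic for small $\theta$. In the chart, $\di_{x''}\tilde\rho\ne0$ unless $x''=0$, and there $\tilde\rho\le c$. Hence $\tilde\rho$ has no critical values in $(c,c+2d]$. Since $\tilde\rho\ge\rho+\psi(|x'|^2)$ in the chart, we also have
\[
	\{\tilde\rho\le c\}\subset\{\rho\le c-t_0\}\cup\Delta,\qquad \Delta=\{x''=0,\ |x'|^2\le t_0\}.
\]

By Lemma \ref{lem:push} we can arrange that $f(bK)\subset\{\rho>c-t_0\}$. As $\Delta$ has codimension at least two, a generic small translate of it misses the curves $f(bK)$. After composing $\tilde\rho$ with a diffeomorphism close to the identity and supported in the chart, we thus have $\tilde\rho\circ f>c$ on $bK$. Lemma \ref{lem:push}, applied to $\tilde\rho$, pushes $f$ through $\Omega$ into $\{\tilde\rho>c+d\}\subset\{\rho>c\}$.
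\end{proof}

\begin{proof}[Proof of Theorem \ref{th:convex}]
Enlarging $K$ slightly, we may assume that it is a Runge bordered domain with $A\subset\mathring K$. Choose $R\ge R_0$ such that $\{|x|>R\}$ misses $L$. Lemma \ref{lem:out} gives a collar extension $K_1$ of $K$ and an approximating map $f_1:K_1\to X$ with $f_1(K_1\setminus\mathring K)\cap L=\varnothing$ and $|f_1|>2R$ on $bK_1$.

Since $K_1$ is Runge, $M$ is obtained from it by attaching handles of index $0$ and $1$. Thus there is an exhaustion $K_1\Subset K_2\Subset\cdots$ of $M$ by bordered domains in which $K_{j+1}$ is a regular neighbourhood of $K_j\cup\gamma_j$. Here $\gamma_j$ is empty, or an arc disjoint from $K_j$, or an arc attached to $K_j$ at both ends.

Suppose that $f_j:K_j\to X$ satisfies $|f_j|>2jR$ on $bK_j$. The set $\{|x|>2jR\}$ is connected, so we can extend $f_j$ over $\gamma_j$ with values in it. Apply Lemma \ref{lem:arcs}. The domain $K_{j+1}$ is a collar extension of a thin regular neighbourhood of $K_j\cup\gamma_j$. Hence Lemma \ref{lem:noncritical} gives $f_{j+1}:K_{j+1}\to X$ approximating $f_j$ such that
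\[
	|f_{j+1}|>jR\ \text{ on }K_{j+1}\setminus\mathring K_j,\qquad |f_{j+1}|>2(j+1)R\ \text{ on }bK_{j+1}.
\]
If the approximations are close enough, the sequence converges in $\Cscr^1$ on compacts, and hence smoothly, to a conformal minimal immersion $\tilde f:M\to X$. This map approximates $f$, agrees with it to order $m$ on $A$, takes $K_1\setminus\mathring K$ into $X\setminus L$, and satisfies $|\tilde f|>jR$ on $K_{j+1}\setminus\mathring K_j$ for all $j$. So it is proper and $\tilde f(M\setminus\mathring K)\cap L=\varnothing$.

If $n\ge5$ and $f|_A$ is injective, Lemma \ref{lem:embed} lets us take every $f_j$ to be an embedding. Embeddings of $K_j$ form a $\Cscr^1$-open set, so close approximations make $\tilde f$ injective on each $K_j$. Finally, $X\setminus L$ is connected, since it has no bounded components by the maximum principle.
\end{proof}

\section{Proper minimal surfaces outside the horizon}\label{sec:horizon}

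We now show that the complement of the exterior region is $(n-1)$-convex. The relation between mean convex functions and the absence of closed minimal hypersurfaces was studied by Gromov \cite{Gr}. The set $W$ below is a version of the core of Harvey and Lawson \cite{HL}, and its maximum principle is the one considered by White \cite{W16}.

\begin{lemma}\label{lem:core}
An ALE manifold has a smallest compact $(n-1)$-convex subset $W$. If $d$ is smooth near a point $p\in W$, $|\nabla d|=1$, and $d|_W$ has a local minimum at $p$, then $\Delta d(p)\ge0$.
\end{lemma}

\begin{proof}
Let $W$ be the intersection of all compact $(n-1)$-convex sets; large coordinate balls are among them. It is the intersection of countably many such sets. Summing their defining functions with small positive coefficients gives a function $\rho$ which shows that $W$ is $(n-1)$-convex.

Suppose that $\Delta d(p)<0$. For large $\lambda$ the function $\phi=e^{-\lambda d}$ is strongly $(n-1)$-plurisubharmonic near $p$, since its Hessian is a positive multiple of $-\Hess d+\lambda\nabla d\otimes\nabla d$. Its restriction to $W$ has a local maximum at $p$. Take small balls $B'\Subset B$ around $p$. After subtracting from $\phi$ a small multiple of the squared distance from $p$ and a constant, we have $\phi(p)>0$ and $\phi<0$ on $W\cap(\overline B\setminus B')$.

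Let $\chi\ge0$ be a cutoff function supported in $B$ and equal to $1$ on $B'$. The set $\{\phi\ge0\}\cap(\overline B\setminus B')$ is compact and disjoint from $W$. Hence, for large $C$, the exhaustion function $C\rho+\chi\max\{\phi,0\}^3$ is strongly $(n-1)$-plurisubharmonic wherever it is positive. Its zero set is $(n-1)$-convex and misses $p$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Theorem \ref{th:convex} it suffices to show that $X\setminus W$ is the exterior region. Let $\rho$ define $W$. The first variation formula for the vector field $\nabla\rho$ shows that $W$ contains every closed minimal hypersurface. Since $X\setminus W$ is connected, it remains to see that $bW$ is a union of closed minimal hypersurfaces.

Let $\Sigma_t$ be a smooth mean curvature flow of closed hypersurfaces on a compact time interval, initially disjoint from $W$. Near $\Sigma_t$, the distance $d_t$ from $\Sigma_t$ satisfies $\di_td_t\ge\Delta d_t-Cd_t$. At a point of $W$ nearest to $\Sigma_t$ we have $\Delta d_t\ge0$ by Lemma \ref{lem:core}. So the distance between $\Sigma_t$ and $W$, when small, decreases at most exponentially, and it never vanishes. Thus the constant family $W$ is a set-theoretic subsolution of the mean curvature flow.

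Let $B\supset W$ be the compact region bounded by a large coordinate sphere, which is strongly convex, and let $B_t$ be its level set flow. This flow contains every set-theoretic subsolution starting in $B$ (Ilmanen \cite{I}), so
\[
	W\subset B_\infty:=\bigcap_{t\ge0}B_t.
\]
By White's theorem on the flow of compact mean convex sets \cite[Sect.\ 11]{W00}, either $B_\infty$ is empty, or its boundary is a compact stable minimal hypersurface with singular set of dimension at most $n-8$. Hence $\rho=0$ on $bB_\infty$, and the maximum principle gives $\rho=0$ on $B_\infty$. Therefore $W=B_\infty$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Ricci}]
We use Frankel's argument to show that $W$ is empty. Otherwise let $p\in W$ and $q\in bB$ realize the distance between $W$ and a large coordinate sphere $bB$. Choose a small piece of a strongly convex hypersurface which touches $B$ from outside at $q$ and has strictly smaller second fundamental form there. The distance $d$ from this piece is smooth near $p$, and $d|_W$ has a minimum at $p$. Since the Ricci curvature is nonnegative, the Riccati equation gives $\Delta d(p)<0$. This contradicts Lemma \ref{lem:core}. Hence Theorem \ref{th:convex} applies with $L=\varnothing$.
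\end{proof}

\begin{thebibliography}{99}

\bibitem{ADFL15} A.~Alarc\'on, B.~Drinovec Drnov\v sek, F.~Forstneri\v c, and F.~J. L\'opez. Every bordered Riemann surface is a complete conformal minimal surface bounded by Jordan curves. \emph{Proc. Lond. Math. Soc. (3)}, 111:851--886, 2015.

\bibitem{ADFL19} A.~Alarc\'on, B.~Drinovec Drnov\v sek, F.~Forstneri\v c, and F.~J. L\'opez. Minimal surfaces in minimally convex domains. \emph{Trans. Amer. Math. Soc.}, 371:1735--1770, 2019.

\bibitem{AF} A.~Alarc\'on and F.~Forstneri\v c. The Calabi--Yau problem, null curves, and Bryant surfaces. \emph{Math. Ann.}, 363:913--951, 2015.

\bibitem{AFL16} A.~Alarc\'on, F.~Forstneri\v c, and F.~J. L\'opez. Embedded minimal surfaces in $\R^n$. \emph{Math. Z.}, 283:1--24, 2016.

\bibitem{AFL20} A.~Alarc\'on, F.~Forstneri\v c, and F.~J. L\'opez. New complex analytic methods in the study of non-orientable minimal surfaces in $\R^n$. \emph{Mem. Amer. Math. Soc.}, 264(1283), 2020.

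\bibitem{AFL} A.~Alarc\'on, F.~Forstneri\v c, and F.~J. L\'opez. \emph{Minimal surfaces from a complex analytic viewpoint}. Springer, Cham, 2021.

\bibitem{AL} A.~Alarc\'on and F.~J. L\'opez. Minimal surfaces in $\R^3$ properly projecting into $\R^2$. \emph{J. Differential Geom.}, 90:351--381, 2012.

\bibitem{Ar} N.~Aronszajn. A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order. \emph{J. Math. Pures Appl. (9)}, 36:235--249, 1957.

\bibitem{CM} A.~Carlotto and A.~Mondino. A non-existence result for minimal catenoids in asymptotically flat spaces. arXiv:1606.03944.

\bibitem{Ch} D.~Chakrabarti. Coordinate neighborhoods of arcs and the approximation of maps into (almost) complex manifolds. \emph{Michigan Math. J.}, 55:299--333, 2007.

\bibitem{CK} O.~Chodosh and D.~Ketover. Asymptotically flat three-manifolds contain minimal planes. \emph{Adv. Math.}, 337:171--192, 2018.

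\bibitem{CLY} J.~Choe, J.~Lee, and E.~Yeon. Complete minimal surfaces of finite topology in the doubled Schwarzschild 3-manifold. arXiv:2307.04625.

\bibitem{DF} B.~Drinovec Drnov\v sek and F.~Forstneri\v c. Flexible domains for minimal surfaces in Euclidean spaces. \emph{J. Math. Anal. Appl.}, 517, 2023. arXiv:2204.14254.

\bibitem{F} F.~Forstneri\v c. \emph{Stein manifolds and holomorphic mappings}. Second edition. Springer, Cham, 2017.

\bibitem{Go} A.~Gournay. A Runge approximation theorem for pseudo-holomorphic maps. \emph{Geom. Funct. Anal.}, 22:311--351, 2012.

\bibitem{Gr} M.~Gromov. Plateau--Stein manifolds. \emph{Cent. Eur. J. Math.}, 12:923--951, 2014.

\bibitem{HL} F.~R. Harvey and H.~B. Lawson, Jr. $p$-convexity, $p$-plurisubharmonicity and the Levi problem. \emph{Indiana Univ. Math. J.}, 62:149--169, 2013.

\bibitem{I} T.~Ilmanen. The level-set flow on a manifold. \emph{Proc. Sympos. Pure Math.}, 54, Part 1:193--204, 1993.

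\bibitem{MR} L.~Mazet and H.~Rosenberg. Minimal planes in asymptotically flat three-manifolds. arXiv:1804.05658.

\bibitem{W00} B.~White. The size of the singular set in mean curvature flow of mean-convex sets. \emph{J. Amer. Math. Soc.}, 13:665--695, 2000.

\bibitem{W16} B.~White. Controlling area blow-up in minimal or bounded mean curvature varieties. \emph{J. Differential Geom.}, 102:501--535, 2016.

\end{thebibliography}

\end{document}
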